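\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{MainT}{Main Theorem}
\newtheorem*{RateT}{Rate Theorem}
\newtheorem*{CorA}{Corollary A}
\newtheorem*{CorB}{Corollary B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Kol}{\operatorname{Kol}}
\newcommand{\head}[1]{\medskip\noindent\textsc{#1}}

\title{Random complex zeroes:\\ a Lindeberg--Feller theorem\\
and the rate of normal approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

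\begin{document}
\maketitle

\begin{abstract}
We prove a Lindeberg--Feller theorem for linear statistics of the zeroes
of the elliptic, flat and hyperbolic Gaussian analytic functions. No
regularity of the test functions is assumed. The theorem answers questions
of Nazarov and Sodin; in particular, all compactly supported Lipschitz
functions have normal fluctuations. We also prove a Berry--Esseen bound,
which has the exact order for the number of zeroes in a set of finite
perimeter.
\end{abstract}

\section*{Introduction and the main result}

Let $\zeta_0,\zeta_1,\dots$ be independent standard complex Gaussian
variables. The three Gaussian analytic functions with invariant zeroes are
\[
\psi_L(z)=\sum_{k\ge0}\zeta_k
\sqrt{\frac{L(L-\vk)\cdots(L-(k-1)\vk)}{k!}}\;z^k .
\]
Here $\vk=1$ in the elliptic model ($L$ is an integer, and the domain $\M$
is the Riemann sphere), $\vk=0$ in the flat model ($\M=\mathbb C$), and
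$\vk=-1$ in the hyperbolic model ($\M$ is the unit disk). The invariant
metric, area and Laplacian on $\M$ are
\[
\frac{|dz|}{1+\vk|z|^2},\qquad dm^*=\frac{dm}{(1+\vk|z|^2)^2},\qquad
\Delta^*=4(1+\vk|z|^2)^2\,\partial\bar\partial ,
\]
where $m$ is the Lebesgue measure. A \emph{test function} is any real
function $h\in L^1(m^*)\cap L^2(m^*)$. We put
\[
Z_L(h)=\sum_{a:\,\psi_L(a)=0}h(a),\qquad \sigma_L(h)^2=\Var Z_L(h).
\]
The mean of $Z_L(h)$ is $\frac L\pi\int h\,dm^*$. We call $Z_L(h)$
\emph{asymptotically normal} if $(Z_L(h)-\Ex Z_L(h))/\sigma_L(h)$ tends in
law to $\cN(0,1)$ as $L\to\infty$. Sodin and Tsirelson \cite{ST} proved
this for compactly supported $C^2$-functions. Our aim is to see what is
really required of $h$.

\head{The local deviation of a test function.}
The answer involves
\[
D_Lh=h-(1-L^{-1}\Delta^*)^{-1}h .
\]
The resolvent here is an averaging operator at the scale $L^{-1/2}$, the
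typical distance between neighboring zeroes. Thus $D_Lh$ measures the
failure of the mean value property at that scale.

\begin{MainT}
In each of the three models, for $L\ge L_0$ and every test function $h$,
\begin{equation}\tag{V}\label{V}
cL\int_\M (D_Lh)^2\,dm^*\le\sigma_L(h)^2\le CL\int_\M (D_Lh)^2\,dm^*,
\end{equation}
where $L_0,c,C$ are positive numerical constants. Let $L\to\infty$ along a
sequence, let $h_L$ be test functions with $\sigma_L(h_L)>0$, and put
$v_L=D_Lh_L/\sigma_L(h_L)$. Then the Lindeberg condition
\begin{equation}\tag{L}\label{L}
L\int_{\{|v_L|>\eps\}}v_L^2\,dm^*\to0\qquad\text{for every }\eps>0
\end{equation}
holds if and only if $Z_L(h_L)$ is asymptotically normal and
\begin{equation}\tag{F}\label{F}
\sup_B\; L\int_B v_L^2\,dm^*\to0,
\end{equation}
where $B$ runs over the disks of radius $L^{-1/2}$ in the invariant metric.
\end{MainT}

Condition \eqref{F} is Feller's negligibility condition: no single
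microscopic disk carries a fixed share of the variance. So the statement
has the same form as the classical theorem on independent summands. By
\eqref{V}, both conditions can be checked from $h_L$ alone.

Below, $C^0$ means bounded and measurable, and $C^1$ may be replaced by
Lipschitz.

\begin{CorA}
Let $h$ be compactly supported and not a.e.\ constant. In all three models,
$Z_L(h)$ is asymptotically normal under any one of the following
assumptions:
\begin{itemize}
\item[\rm(a)] $h\in C^\alpha$, $0\le\alpha\le2$, and
 $L^{\alpha/2}\sigma_L(h)\to\infty$;
\item[\rm(b)] $h$ is Lipschitz;
\item[\rm(c)] $h$ is in weak $L^p$, $2<p<\infty$, and
 $L^{-1/p}\sigma_L(h)\to\infty$.
\end{itemize}
For arbitrary Borel sets $E_L$ of finite area, the number of zeroes in
$E_L$ is asymptotically normal if and only if its variance tends to infinity.
\end{CorA}

\head{The rate of convergence.}
Let $\Kol(Y)$ be the Kolmogorov distance between the law of
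$(Y-\Ex Y)/\sqrt{\Var Y}$ and $\cN(0,1)$.

\begin{RateT}
Let $0<\theta\le1$. In each of the three models, for $L\ge L_0(\theta)$ and
every test function with $\sigma_L(h)>0$,
\[
\Kol(Z_L(h))\le \frac{C_\theta\sqrt L}{\sigma_L(h)^2}\,
\sup_{s\ge1}\,s^{2\theta}\,\|D_{sL}h\|^2_{L^4(m^*)} .
\]
\end{RateT}

\begin{CorB}
The following bounds hold for large $L$, with constants that depend on $h$
or $E$.
\begin{itemize}
\item[\rm(a)] If $h\in C^\alpha$, $0<\alpha\le2$, is compactly supported and
 non-constant, then $\Kol(Z_L(h))\le C/(L^{\alpha/2}\sigma_L(h))$. For
 $h\in C^2$ this is $O(L^{-1/2})$.
\item[\rm(b)] If $E$ is a relatively compact set of finite perimeter and
 $0<m^*(E)<m^*(\M)$, then $cL^{-1/4}\le\Kol(Z_L(\one_E))\le CL^{-1/4}$.
\end{itemize}
\end{CorB}

\head{Earlier work.}
The closest results are due to Nazarov and Sodin and concern the flat model.
They computed the variance of every linear statistic, which gives a Fourier
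form of \eqref{V} in that model \cite{NS11}. They proved normality for
compactly supported $h\in C^\alpha$ provided that
$L^{\alpha/2}\sigma_L(h)\ge L^\eps$; see \cite{NS11} for $\alpha>0$ and
\cite{NS12} for $\alpha=0$. For $0<\alpha<1$ they also gave abnormal
examples with $\sigma_L(h)\asymp L^{-\alpha/2}$, so the threshold in
Corollary~A(a) cannot be lowered.

In \cite[Sect.~1.4]{NS11} they asked whether
$L^{\alpha/2}\sigma_L(h)\to\infty$ is enough, and whether all compactly
supported $C^1$-functions have normal fluctuations. Corollary~A answers yes
to both. They also expected their theorem to extend to $C^\alpha\cap L^2$
with $-1<\alpha<0$. If $C^\alpha$ is the usual H\"older--Zygmund space, this
is false (Sect.~3.3). Corollary~A(c), with $\alpha=-2/p$, is a substitute.

The theorem of \cite{ST} was carried over to K\"ahler manifolds by Shiffman
and Zelditch \cite{SZ}. Guo \cite{Guo} recently treated higher codimension
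and domains with $C^2$ boundary. Tsirelson \cite{Ts} obtained moderate
deviations for $C^2$-functions in the flat model. Krishnapur and
Yogeshwaran \cite{KY} developed a cumulant approach to Sobolev and H\"older
statistics; it rests on an integral identity, which Zhu and Guo \cite{ZG}
proved for the flat zeroes. For determinantal processes, the counterpart of
the last assertion of Corollary~A is the Costin--Lebowitz--Soshnikov theorem
\cite{So}. Berry--Esseen bounds for \emph{real} zeroes of Weyl polynomials
are in \cite{WLL}. We know of no earlier converse or Berry--Esseen bound for
the statistics studied here.

\head{The method.}
Separating the high and low frequencies of $h$ is an idea of \cite{NS11}. We
do it with the resolvent, so that both parts are expressed through the single
function $D_Lh$. It is integrated against the zeroes and against the
potential $\log|\psi_L|$. No further cancellation is needed after this step,
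but the zeroes and the potential have to be studied jointly. Section~2 does
this by extending the clustering estimates of \cite{NS12}. As in that paper
and in \cite{AGLS}, interpolation removes the degeneracy of the Kac--Rice
formula. Section~3 derives Main Theorem and Corollary~A. Section~4 obtains
the rate by Stein's method.

\head{What is left open.}
We do not know whether normality by itself forces \eqref{F}. For independent
summands it does not, since a large summand may be exactly Gaussian, and we
cannot exclude a similar effect here. Also, Rate Theorem needs a little
regularity of $h$, and we prove a matching lower bound only in
Corollary~B(b).

\section{The models on the microscopic scale}

Constants $c,C>0$ may depend on fixed parameters, such as the order of a
cumulant, but never on $L$. We always take $L$ large in terms of these
parameters.

\subsection{Rescaling}

Multiply the invariant metric by $\sqrt L$. Let $d$, $B(x,r)$, $\mu=Lm^*$
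and $\Delta=L^{-1}\Delta^*$ be the resulting distance, disks, area and
Laplacian. The norms $\|\cdot\|_p$ refer to $\mu$. Put
\begin{gather*}
w=\psi_L/(\Ex|\psi_L|^2)^{1/2},\qquad \rho(x,y)=\Ex\, w(x)\overline{w(y)},\\
\ell=\log|w|-\Ex\log|w|,\qquad N(v)=Z_L(v)-\frac1\pi\int v\,d\mu .
\end{gather*}
The following facts are in \cite{ST}. The law of $\ell$ is invariant, and
\begin{equation}\label{green}
N(\phi)=\frac1{2\pi}\int\ell\,\Delta\phi\,d\mu
\qquad\text{for }\phi\in C_c^\infty(\M).
\end{equation}
With $d=d(x,y)$, the modulus $|\rho(x,y)|$ equals $\cos^L(d/\sqrt L)$,
$e^{-d^2/2}$ and $\cosh^{-L}(d/\sqrt L)$ in the three models. Hence
\begin{equation}\label{decay}
|\rho(x,y)|\le2e^{-d(x,y)} .
\end{equation}
Also $\mu(B(x,r))\le\pi r^2e^{2r/\sqrt L}$. Fix a maximal $1$-separated set
$\{y_j\}\subset\M$. For each fixed $c>0$ and large $L$,
\begin{equation}\label{sum}
\sup_x\int e^{-cd(x,y)}\,d\mu(y)\le C,\qquad
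\sup_x\sum_je^{-cd(x,y_j)}\le C .
\end{equation}

\subsection{Local coordinates}

Given $x\in\M$, take an orientation-preserving isometry $g$ with $g(0)=x$,
and use the coordinate $t\mapsto g(t/\sqrt L)$. By invariance there is a
Gaussian analytic function $f(t)$, distributed as $\psi_L(t/\sqrt L)$, such
that $f(t)/(\Ex|f(t)|^2)^{1/2}$ equals $w(g(t/\sqrt L))$ up to a non-random
unimodular factor. We call $f$ the \emph{local function} at $x$.

The Taylor coefficients of $f$ are independent, and the variance of the
$k$-th one tends to $1/k!$ as $L\to\infty$. Uniformly on each fixed disk of
the $t$-plane, $\Ex|f(t)|^2\to e^{|t|^2}$ and the metric tends to $|dt|$.

\subsection{The resolvent}

Put $R_s=(1-\Delta/s)^{-1}$, so that
\begin{equation}\label{res}
D_{sL}h=h-R_sh,\qquad \Delta R_sh=-sD_{sL}h .
\end{equation}
We use standard facts about the heat semigroup \cite{Gr}. The operator $R_s$
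preserves positivity and is a contraction in every $L^p$. For $p<\infty$ it
tends strongly to the identity as $s\to\infty$. Our three surfaces are
stochastically complete, that is, $\Delta\phi=\phi$ has no non-zero bounded
solutions. Equivalently, $(1-\Delta)C_c^\infty$ is dense in $L^1$.

\section{A limit theorem for the zeroes coupled with the potential}

\subsection{The result}

For real $v\in L^1\cap L^2$ put
\[
X(v)=N(v)-\frac1{2\pi}\int v\ell\,d\mu,\qquad
\delta(v)=\sup_x\Bigl(\int_{B(x,1)}v^2\,d\mu\Bigr)^{1/2}.
\]
Note that $\Ex X(v)=0$ and $\Ex|X(v)|+\Ex|N(v)|\le C\|v\|_1$. Let
\[
e_t(s)=e^{its}-1-its+\tfrac12t^2s^2 .
\]

\begin{theorem}\label{limit}
Let $L\to\infty$, and let $v=v_L$ satisfy $\Var X(v)=1$, $\|v\|_2\le C$ and
$\delta(v)\to0$. Then, for every real $t$,
\[
\Ex e^{itX(v)}-\exp\Bigl(-\frac{t^2}2+\frac1\pi\int e_t(v)\,d\mu\Bigr)\to0 .
\]
\end{theorem}

\subsection{Mixed correlation functions}

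Take distinct points $x=(x_1,\dots,x_n)$ and split $\{1,\dots,n\}$ into sets
$I$ and $J$. The indices in $I$ stand for zeroes, those in $J$ for values of
the potential. For $S\subset\{1,\dots,n\}$ define the function $M_S$ of
$(x_i)_{i\in S}$ by
\[
\Ex\Bigl[\sum F\bigl((a_i)_{i\in S\cap I}\bigr)\prod_{j\in S\cap J}\ell(x_j)\Bigr]
=\int F\,M_S\prod_{i\in S\cap I}d\mu(x_i).
\]
The sum is over tuples of distinct zeroes, and $F$ is bounded with compact
support. We use the version of $M_S$ given by the weighted Kac--Rice formula
\cite[Theorem~6.4]{AW}. In local coordinates, it is the density of
$(f(t_i))_{i\in S\cap I}$ at the origin times
\[
\Ex\Bigl[\prod_{i\in S\cap I}|f'(t_i)|^2\prod_{j\in S\cap J}\ell(x_j)
\Bigm| f(t_i)=0,\ i\in S\cap I\Bigr],
\]
converted from Lebesgue measure to $\mu$. (To admit the unbounded weights
$\ell(x_j)$, truncate their positive and negative parts and use monotone
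convergence.) The truncated function is
\[
\tau(x)=\sum_{\Pi}(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{S\in\Pi}M_S ,
\]
where $\Pi$ runs over the partitions of $\{1,\dots,n\}$. Put
\[
\Lambda(x)=1+\sum_{i<j}\log^+\frac1{d(x_i,x_j)} .
\]

\begin{lemma}\label{cluster}
For $L\ge L(n)$ and any $I,J$, we have
$|\tau(x)|\le C_n\Lambda(x)^ne^{-\diam(x)/n}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a non-degenerate Gaussian vector.}
We shall choose radii $1=r_0<r_1<\dots<r_n$ depending only on $n$. Join two
points if their distance is at most $r_q$, and call the connected components
clusters. The number of clusters is monotone in $q$ and lies between $1$ and
$n$. So it is the same for some $q$ and $q+1$. Fix this $q$. Each cluster
has diameter at most $nr_q$, and different clusters are more than $r_{q+1}$
apart.

Consider a cluster of $\nu$ points and the local function $f$ at one of
them. The points have coordinates $t_i$ with $|t_i|\le2nr_q$. Let $P$ be the
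polynomial of degree less than $2\nu$ that matches $f$ and $f'$ at all the
$t_i$. Let $V\in\mathbb C^{2n}$ be the vector of the coefficients of these
polynomials, over all clusters, and let $\Sigma$ be its covariance matrix.

By Hermite's formula, the coefficients of $P$ are integrals of $f$ over the
circle $|t|=2nr_q+1$ against kernels bounded by $C(n,r_q)$. So the entries
of $\Sigma$ are at most $C(n,r_q)$ in modulus. By \eqref{decay}, those
linking two clusters at distance $r$ are at most $C(n,r_q)e^{-r}$.

Next, $P$ is the sum of the Taylor polynomial of $f$ of degree $2\nu-1$ and
the interpolant of the remainder. These two terms are independent. Hence
each diagonal block of $\Sigma$ is at least $c_n$ times the identity, however
close the $t_i$ are to each other.

Choose $r_{q+1}$, in terms of $n$ and $r_q$, so that all entries linking
different clusters are at most $c_n/(4n)$. This defines the radii
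inductively. The spectrum of $\Sigma$ then lies in an interval
$[c_n/2,C_n]$. This remains so if the off-diagonal blocks are multiplied,
symmetrically, by numbers from $[0,1]$.

\emph{Step 2: a formula for $M_S$.}
For each cluster let $Q(t)=\prod(t-t_i)$ and
$W=\prod_{i<i'}(t_i-t_{i'})$, where only the indices from $S\cap I$ in that
cluster are used. Write $P=QT+U$ with $\deg U<\deg Q$. Since $Q$ is monic,
the linear map $(T,U)\mapsto P$ preserves volume. It is bounded together
with its inverse.

The function $f$ vanishes at the roots of $Q$ exactly when $U=0$. The map
from $U$ to its values at these roots has real Jacobian $|W|^2$. When $U=0$,
we have $f(t_j)=Q(t_j)T(t_j)$ at all points of the cluster, and
$f'(t_i)=Q'(t_i)T(t_i)$ at the roots of $Q$. Also
$\prod|Q'(t_i)|^2=|W|^4$. Therefore
\begin{equation}\label{KR}
M_S=\int H_S(T)\,p_\Sigma(QT)\,dT .
\end{equation}
Here $T$ and $QT$ stand for the collections of these polynomials over all
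clusters, $p_\Sigma$ is the density of $V$, and $H_S$ is the product over
the clusters of
\[
|W|^2\prod_{i\in S\cap I}\alpha_i|T(t_i)|^2
\prod_{j\in S\cap J}\bigl(\log|Q(t_j)|+\log|T(t_j)|+\beta_j\bigr).
\]
The bounded non-random numbers $\alpha_i,\beta_j$ come from the density of
$\mu$ and from the normalization of $\ell$.

We have $\bigl|\log|Q(t_j)|\bigr|\le C\Lambda$. The linear form
$T\mapsto T(t_j)$ has norm between $1$ and $C$, so its logarithm has bounded
Gaussian moments. Thus, for every $c>0$,
\begin{equation}\label{Hbound}
\int|H_S(T)|\,e^{-c|QT|^2}\,dT\le C\Lambda^{|S|} .
\end{equation}
In particular $|M_S|\le C\Lambda^{|S|}$. This proves the lemma when
$\diam(x)\le nr_n$.

\emph{Step 3: decoupling.}
Let $\diam(x)>nr_n$. The points can be split into two groups at distance at
least $\diam(x)/n>r_n$, and each group is a union of clusters. Delete from
$\Sigma$ the entries linking the two groups, and call the result $\Sigma'$.
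Then $\|\Sigma-\Sigma'\|\le Ce^{-\diam(x)/n}$. Differentiating the Gaussian
density along the segment from $\Sigma'$ to $\Sigma$, we get by Step~1
\[
|p_\Sigma(V)-p_{\Sigma'}(V)|\le Ce^{-\diam(x)/n}e^{-c|V|^2}.
\]
Define $M'_S$ by \eqref{KR} with $\Sigma'$ in place of $\Sigma$. By
\eqref{Hbound}, $|M_S-M_S'|\le C\Lambda^{|S|}e^{-\diam(x)/n}$. The family
$M'_S$ factorizes over the two groups, so its truncated function is zero.
Subtracting it from $\tau$ gives the lemma.
\end{proof}

By \eqref{sum}, the function $\Lambda^{2n}e^{-\diam/n}$ has a bounded
integral when any one of its arguments is fixed. Also
$\int v(y)^2e^{-cd(x,y)}d\mu(y)\le C\delta(v)^2$. Lemma~\ref{cluster} and the
Cauchy--Schwarz inequality now give, for $a\ne b$ and uniformly in $x_a$,
\begin{equation}\label{schur}
\int|\tau|\prod_{i\ne a}d\mu(x_i)\le C,\qquad
\int|\tau|\,|v(x_b)|\prod_{i\ne a}d\mu(x_i)\le C\delta(v).
\end{equation}

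\subsection{Cumulants}

\begin{lemma}\label{cum}
Let $v,v'\in L^1\cap L^2$ and $L\ge L(k)$.
\begin{itemize}
\item[\rm(a)] If $k$ is even, then
 $\|X(v)\|_{L^k(\PP)}+\|N(v)\|_{L^k(\PP)}\le C_k(\|v\|_2+\|v\|_k)$.
\item[\rm(b)] $\bigl|\Cov(X(v),X(v'))-\frac1\pi\int vv'\,d\mu\bigr|
 \le C\|v\|_1\delta(v')$.
\item[\rm(c)] If $k\ge3$ and $v$ is bounded, then the $k$-th cumulant satisfies
\[
\Bigl|\cum_kX(v)-\frac1\pi\int v^k\,d\mu\Bigr|
\le C_k\|v\|_\infty^{k-3}\,\delta(v)\,\|v\|_2^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
First let the functions be bounded with compact support. Expand the $k$-th
power of $Z_L(v)-\frac1{2\pi}\int v\ell\,d\mu$, and group the factors that
are evaluated at the same zero. Then write each $M_S$ as a sum of products
of truncated functions. Comparison with the moment--cumulant relation gives,
for $k\ge2$,
\begin{equation}\label{expansion}
\cum_kX(v)=\sum_{J,\Pi}\Bigl(-\frac1{2\pi}\Bigr)^{|J|}
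\int\tau(x)\prod_{i\in\Pi}v(x_i)^{|i|}\prod_{j\in J}v(x_j)\,d\mu^{\otimes n}.
\end{equation}
Here $J\subset\{1,\dots,k\}$, and $\Pi$ is a partition of the complement of
$J$. The blocks $i\in\Pi$, of sizes $|i|$, form the set $I$, and
$n=|\Pi|+|J|$. For $N(v)$ only the terms with $J=\varnothing$ are present.
The only term with $n=1$ is $\frac1\pi\int v^k\,d\mu$.

A monomial of degree $k$ in the numbers $|v(x_i)|$ is at most
$\sum_i|v(x_i)|^k$. So \eqref{schur} bounds the $k$-th cumulants of $X(v)$
and $N(v)$ by $C_k\|v\|_k^k$. Since $\|v\|_j\le\|v\|_2+\|v\|_k$ for
$2\le j\le k$, this gives (a).

Part (b) follows from \eqref{schur} and the polarized form of
\eqref{expansion} with $k=2$.

For (c), consider a term with $n\ge2$. Its monomial is bounded by
$\|v\|_\infty^{k-3}$ times either $v(x_a)^2|v(x_b)|$ or
\[
|v(x_a)v(x_{a'})v(x_b)|\le\bigl(v(x_a)^2+v(x_{a'})^2\bigr)|v(x_b)|,
\]
with distinct indices. Now apply the second bound in \eqref{schur}.

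Truncation extends (a) to general $v$, and then (a) allows us to pass to the
limit in (b) and (c).
\end{proof}

\subsection{The main argument}

We prove Theorem~\ref{limit}. Fix $K\ge1$ and write $v=v'+v''$, where
$v'=v\one_{\{|v|\le K\}}$. Then $\|v''\|_1\le\|v\|_2^2/K\le C/K$. Hence
\begin{equation}\label{trunc}
\Ex|X(v)-X(v')|\le C/K .
\end{equation}
By Lemma~\ref{cum}(b), the variance $s^2$ of $X(v')$ satisfies
\begin{equation}\label{s2}
s^2=1-\frac1\pi\int(v'')^2\,d\mu+O(1/K),
\end{equation}
uniformly in $L$.

Put $b_k=\frac1\pi\int(v')^k\,d\mu$, so that $|b_k|\le CK^{k-2}$. By
Lemma~\ref{cum}(c), $\cum_kX(v')=b_k+o(1)$ for each $k\ge3$. Every sequence
of values of $L$ has a subsequence along which $s^2$ and all the $b_k$
converge. The limiting cumulants grow at most exponentially, so they
determine a unique law, whose characteristic function is the exponential of
the cumulant series. Since $\sum_{k\ge3}b_k(it)^k/k!=\frac1\pi\int e_t(v')\,d\mu$,
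the method of moments gives
\[
\Ex e^{itX(v')}-\exp\Bigl(-\frac{s^2t^2}2+\frac1\pi\int e_t(v')\,d\mu\Bigr)\to0 .
\]
By \eqref{s2} and the inequality $|e^{its}-1-its|\le2|ts|$, this exponent
differs from the one in the theorem by $O((|t|+t^2)/K)$. Both exponents are
$O(t^2)$. It remains to use \eqref{trunc} and let $K\to\infty$. \qed

\section{Asymptotic normality of the linear statistics}

\subsection{Proof of Main Theorem}

For every $h\in L^1$,
\begin{equation}\label{low}
N(R_1h)=-\frac1{2\pi}\int\ell\,D_Lh\,d\mu .
\end{equation}
Indeed, for $h\in(1-\Delta)C_c^\infty$ this is \eqref{green}, and both sides
are continuous maps from $L^1(\mu)$ to $L^1(\PP)$. Since $h=D_Lh+R_1h$, we
obtain the basic identity
\begin{equation}\label{key}
Z_L(h)-\Ex Z_L(h)=X(D_Lh).
\end{equation}
With Lemma~\ref{cum}(a), it gives the upper bound in \eqref{V}.

\head{The lower bound in \eqref{V}.}
By the upper bound, both sides are continuous in the $L^2$-norm of $h$. So
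we may take $h\in C_c^\infty$. We have \cite[Lemma~2.2]{NS11}
\[
\Cov(\ell(x),\ell(y))=\frac14\sum_{k\ge1}\frac{|\rho(x,y)|^{2k}}{k^2}.
\]
The kernel $|\rho|^{2k}$ is positive definite and invariant. It therefore
defines an operator $B_k(-\Delta)$, with
\[
0\le B_k(\lambda)=\int|\rho(0,x)|^{2k}\phi_\lambda(x)\,d\mu(x)
\]
for $\lambda$ in the spectrum of $-\Delta$. Here $\phi_\lambda$ is the
spherical function: it is radial, $\Delta\phi_\lambda=-\lambda\phi_\lambda$,
$\phi_\lambda(0)=1$ and $|\phi_\lambda|\le1$ \cite{He}.

The function $q(x)=-\frac12\log|\rho(0,x)|$ satisfies $\Delta q=1$ (except at
$\infty$ in the elliptic case). So $\phi_\lambda+\lambda q$ is radial and
subharmonic, whence $\phi_\lambda\ge1-\lambda q$. Put $k'=k+\vk/L$. Direct
integration, followed by differentiation in $k$, gives
\[
\int|\rho(0,x)|^{2k}\,d\mu=\frac\pi{k'},\qquad
\int|\rho(0,x)|^{2k}q\,d\mu=\frac\pi{4k'^2}.
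\]
As $k/2\le k'\le2k$, we get $B_k(\lambda)\ge\pi/(4k)$ for $k\ge\lambda$.
Hence $\sum_kk^{-2}B_k(\lambda)\ge c(1+\lambda)^{-2}$. By \eqref{green},
\[
\sigma_L(h)^2=\frac1{16\pi^2}\sum_k\frac{\langle B_k(-\Delta)\Delta h,\Delta h\rangle}{k^2}
\ge c\|(1-\Delta)^{-1}\Delta h\|_2^2=c\|D_Lh\|_2^2 .
\]

\head{The equivalence.}
By \eqref{key} and \eqref{V}, the normalized statistic is $X(v_L)$, and
$\|v_L\|_2\le C$. Condition \eqref{F} says that $\delta(v_L)\to0$.

Assume \eqref{L}. Since
$\delta(v)^2\le C\eps^2+\int_{\{|v|>\eps\}}v^2\,d\mu$, condition \eqref{F}
holds. Since $|e_t(s)|\le\min(|ts|^3,t^2s^2)$, we also have
$\int e_t(v_L)\,d\mu\to0$. Theorem~\ref{limit} gives normality.

Conversely, assume normality and \eqref{F}. Comparing absolute values in
Theorem~\ref{limit} at $t=1$, we get
\[
\int\bigl(\cos v_L-1+\tfrac12v_L^2\bigr)\,d\mu\to0 .
\]
The integrand is non-negative, and it is at least $c_\eps v_L^2$ where
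$|v_L|>\eps$. This proves \eqref{L}. \qed

\subsection{Checking condition \eqref{L}}

We prove Corollary~A. Let $\nu_h$ be the spectral measure of $h$ for
$-\Delta^*$ in $L^2(m^*)$. Then
\begin{equation}\label{spec}
\|D_Lh\|_{L^2(m^*)}^2=\int\Bigl(\frac\lambda{L+\lambda}\Bigr)^2d\nu_h(\lambda).
\end{equation}
So $\|D_Lh\|_{L^2(m^*)}$ decreases in $L$, while $L\|D_Lh\|_{L^2(m^*)}$
increases to $\|\Delta^*h\|_{L^2(m^*)}\in(0,\infty]$. In particular,
$\sigma_L(h)\ge c(h)L^{-1/2}$. Next, for a smooth compactly supported $g$,
\begin{equation}\label{Kf}
\|D_Lh\|_{L^p(m^*)}\le2\|h-g\|_{L^p(m^*)}+L^{-1}\|\Delta^*g\|_{L^p(m^*)} .
\end{equation}

(a) Using finitely many charts, mollify $h$ with an even kernel at scale
$\eta$. This gives $g$ with $|h-g|\le C\eta^\alpha$ and
$|\Delta^*g|\le C\eta^{\alpha-2}$. Taking $\eta=L^{-1/2}$ in \eqref{Kf}, we get
\begin{equation}\label{holder}
\|D_Lh\|_\infty\le C(h)L^{-\alpha/2}.
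\end{equation}
Thus $v_L\to0$ uniformly, and \eqref{L} holds.

(b) If $\Delta^*h\notin L^2$, then $\sqrt L\,\sigma_L(h)\to\infty$ by
\eqref{V} and \eqref{spec}, and (a) applies with $\alpha=1$. Otherwise the
functions $g_L=LD_Lh$ converge in $L^2(m^*)$. The left-hand side of
\eqref{L} equals
\[
\frac1{L\sigma_L(h)^2}\int_{\{|g_L|>\eps L\sigma_L(h)\}}g_L^2\,dm^* .
\]
It tends to zero, because $L\sigma_L(h)^2\ge c$ and $L\sigma_L(h)\to\infty$.

(c) By interpolation between $L^1$ and $L^\infty$, the operators $D_L$ are
uniformly bounded in weak $L^p(m^*)$. Hence
$\int_{\{|D_Lh|>s\}}(D_Lh)^2\,dm^*\le Cs^{2-p}$. The left-hand side of
\eqref{L} is therefore at most $C\eps^{2-p}L\sigma_L(h)^{-p}$.

Finally, $|D_L\one_{E_L}|\le1$, so \eqref{L} holds when the variance tends
to infinity. On the other hand, by Chebyshev's inequality, an integer-valued
variable $Y$ has an atom of mass at least $c/(1+\sqrt{\Var Y})$. Hence
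\begin{equation}\label{lattice}
\Kol(Y)\ge\frac c{1+\sqrt{\Var Y}},
\end{equation}
which proves the converse. \qed

\subsection{H\"older classes of negative order}

For $\alpha<0$, let $C^\alpha$ be the H\"older--Zygmund space
$B^\alpha_{\infty,\infty}(\mathbb C)$.

\begin{theorem}
In the flat model there is a compactly supported $h\in L^2$ that belongs to
$C^\alpha$ for every $\alpha<0$, satisfies $\sigma_L(h)\ge c\sqrt L/\log L$
for large $L$, and does not have asymptotically normal fluctuations.
\end{theorem}

\begin{proof}
Fix a real smooth $\phi\ne0$ supported in $\{|z|\le1/2\}$. We take
$h=\sum_{k\ge1}h_k$, where
\[
h_k(z)=A_k\,\phi(\sqrt{L_k}\,z)\cos(\omega_k\operatorname{Re}z),\qquad
\|h_k\|_{L^2(m)}=1/k! .
\]
The parameters are chosen inductively. First take
$L_k>\max(L_{k-1},e^{(k+1)!})$ so large that
$\sigma_{L_k}(h_1+\dots+h_{k-1})\le\sqrt{L_k}/(k+1)!$. This is possible by
\eqref{V} and \eqref{spec}. As $\omega_k\to\infty$, the amplitude $A_k$ stays
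bounded and the Fourier transform of $h_k$ escapes to infinity. So we can
take $\omega_k$ with
\[
\|D_{L_k}h_k\|_{L^2(m)}\ge\frac1{2\,k!},\qquad \|h_k\|_{C^{-1/k}}\le2^{-k}.
\]
Then $h\in C^\alpha$ for all $\alpha<0$. By \eqref{V},
\[
\sigma_{L_k}(h_k)\ge c\sqrt{L_k}/k!,\qquad
\sigma_{L_k}(h-h_k)\le C\sqrt{L_k}/(k+1)! .
\]
So the normalized statistics of $h$ and $h_k$ at $L=L_k$ differ by $O(1/k)$
in $L^2(\PP)$. The support of $h_k$ contains at most $1/4$ zeroes on
average, so $\PP(Z_{L_k}(h_k)=0)\ge3/4$. This rules out normality.

For $L_{k-1}\le L\le L_k$ and large $k$, the monotonicity of \eqref{spec}
gives $\sigma_L(h)\ge c\sqrt L/k!\ge c\sqrt L/\log L$.
\end{proof}

\section{The rate of convergence}

\subsection{A bound for functions of independent variables}

Let $Y\in L^2(\PP)$ be a function of independent random elements
$\xi_1,\xi_2,\dots$, and let $(\xi_i')$ be an independent copy of this
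sequence. Write $Y^i$ for the result of replacing $\xi_i$ by $\xi_i'$, and
$Y^{ik}$ for the result of two such replacements. The next lemma is a variant
of the bounds of Chatterjee \cite{Ch} and of Lachi\`eze-Rey and Peccati
\cite{LP}. Its proof uses the monotonicity trick of Shao and Zhang \cite{ShZ}.

\begin{lemma}\label{stein}
Suppose that $\|Y-Y^i\|_{L^4(\PP)}\le b_i$, and that
$\|Y-Y^i-Y^k+Y^{ik}\|_{L^4(\PP)}\le b_{ik}$ for $i\ne k$. Put $b_{ii}=b_i$.
Then
\[
\Kol(Y)\le\frac C{\Var Y}\Bigl(\sum_k\Bigl(\sum_ib_ib_{ik}\Bigr)^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Conditioning on $\xi_1,\dots,\xi_n$ preserves the hypotheses, and we can let
$n\to\infty$ afterwards. So assume that there are finitely many $\xi_i$, and
that $\Ex Y=0$, $\Var Y=1$. Put
\begin{gather*}
\nabla_i=Y-Y^i,\qquad A_i=\Ex[\nabla_i\mid\xi_1,\dots,\xi_i,\xi_i'],\\
T=\frac12\sum_iA_i\nabla_i,\qquad T^*=\sum_i|A_i|\nabla_i .
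\end{gather*}
Exchanging $\xi_i$ and $\xi_i'$ changes the signs of $A_i$ and $\nabla_i$, so
$\Ex T^*=0$. The variables $\Ex[A_i\mid\xi]$ are the martingale differences
of $Y$. Hence, for Lipschitz $F$,
\[
\Ex\, YF(Y)=\sum_i\Ex A_iF(Y)=\frac12\sum_i\Ex A_i\bigl(F(Y)-F(Y^i)\bigr).
\]
In particular, $\Ex T=1$.

Let $F$ be the bounded solution of Stein's equation
$F'(y)-yF(y)=\one_{\{y\le z\}}-\Phi(z)$, where $\Phi$ is the normal
distribution function. Then $|F'|\le1$, and $yF(y)$ is increasing and bounded
by $1$ in modulus \cite[Lemma~2.3]{CGS}. So $F'=G_1-G_2$, where $G_1,G_2$ are
non-decreasing and bounded by $1$ in modulus. With $G=G_1+G_2$,
\[
|F(Y)-F(Y^i)-\nabla_iF'(Y)|\le\nabla_i\bigl(G(Y)-G(Y^i)\bigr).
\]
Using the exchange symmetry again, we get
\begin{align*}
|\PP(Y\le z)-\Phi(z)|
&\le\Ex|1-T|+\frac12\sum_i\Ex|A_i|\nabla_i\bigl(G(Y)-G(Y^i)\bigr)\\
&=\Ex|1-T|+\Ex\,G(Y)T^*\le\sqrt{\Var T}+2\sqrt{\Var T^*}.
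\end{align*}
Resampling the pair $(\xi_k,\xi_k')$ changes each of $A_i\nabla_i$ and
$|A_i|\nabla_i$ by at most $2b_ib_{ik}$ in $L^2(\PP)$. The Efron--Stein
inequality completes the proof.
\end{proof}

\subsection{The main argument}

We prove Rate Theorem. Put $u_n=D_{2^nL}h$ for $n\ge0$, and
$S=\sup_n2^{\theta n}\|u_n\|_4$. It suffices to show that
$\Kol(N(h))\le CS^2/\sigma_L(h)^2$, and we may assume $S<\infty$.

\head{White noise.}
As Tsirelson does in the flat model \cite{Ts}, we generate $w$ from a white
noise. Write $w=\sum\zeta_kw_k$. The functions $w_k$ are orthogonal in
$L^2(\mu)$, and a beta (or gamma) integral gives
$\|w_k\|_2^2=\pi L/(L+\vk)=:\gamma^{-2}$. Let $\mathcal W$ be a complex white
noise on $(\M,\mu)$. Taking $\zeta_k=\gamma\int\bar w_k\,d\mathcal W$, we get
\[
w(x)=\gamma\int\rho(x,y)\,d\mathcal W(y).
\]
Partition $\M$ into cells contained in the disks $B(y_i,1)$, and let $\xi_i$
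be the restriction of $\mathcal W$ to the $i$-th cell. By \eqref{decay},
\[
\Ex|w(x)-w^i(x)|^2\le Ce^{-2d(x,y_i)}.
\]
For $a,b>0$ we have
$|\log a-\log b|^4\le C|a-b|^{1/2}(a^{-1/2}+b^{-1/2})$. Both $w(x)$ and
$w^i(x)$ are standard complex Gaussians, and $\Ex|w(x)|^{-1}<\infty$. So the
Cauchy--Schwarz inequality gives
\begin{equation}\label{stab}
\|\ell(x)-\ell^i(x)\|_{L^4(\PP)}\le Ce^{-d(x,y_i)/8}.
\end{equation}

\head{Decomposition of the statistic.}
For $n\ge1$ let $g_n=u_{n-1}-u_n$. By \eqref{res},
\[
h=R_1h+\sum_{n\ge1}g_n\quad\text{in }L^1,\qquad
\Delta g_n=2^{n-1}u_{n-1}-2^nu_n .
\]
Take a smooth partition of unity $\chi_j$ subordinate to the disks
$B(y_j,2)$, with $|\nabla\chi_j|+|\Delta\chi_j|\le C$. By \eqref{low},
$Y=N(h)$ equals $\sum_n\sum_jY_{jn}$ in $L^1(\PP)$, where
\[
Y_{j0}=-\frac1{2\pi}\int\chi_ju_0\,\ell\,d\mu,\qquad
Y_{jn}=N(\chi_jg_n)\quad(n\ge1).
\]
Let $a_{jn}$ be the sum of the $L^4(B(y_j,3))$-norms of $u_n$ and $u_{n-1}$,
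with $u_{-1}=0$. We estimate the effect of resampling in two ways.

First, $\|Y_{jn}\|_{L^4(\PP)}\le Ca_{jn}$. For $n\ge1$ this is
Lemma~\ref{cum}(a), and for $n=0$ it is Minkowski's inequality.

Second, let $n\ge1$. Caccioppoli's inequality bounds the $L^2$-norm of
$\nabla g_n$ on $B(y_j,2)$ by the $L^2$-norms of $g_n$ and $\Delta g_n$ on
$B(y_j,3)$. Hence $\|\Delta(\chi_jg_n)\|_1\le C2^na_{jn}$. Formula
\eqref{green} extends to $\chi_jg_n$ by approximation, so \eqref{stab} gives
\[
\|Y_{jn}-Y^i_{jn}\|_{L^4(\PP)}\le C2^na_{jn}e^{-d_{ij}/8},\qquad
d_{ij}=d(y_i,y_j).
\]
For $n=0$ this follows directly from \eqref{stab}. A weighted geometric mean
of the two estimates is
\begin{equation}\label{piece}
\|Y_{jn}-Y^i_{jn}\|_{L^4(\PP)}\le C2^{\theta n/2}a_{jn}e^{-\beta d_{ij}},
\qquad\beta=\theta/16 .
\end{equation}

\head{Summation.}
Put $a_j=\sum_n2^{\theta n/2}a_{jn}$. The disks $B(y_j,3)$ have bounded
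overlap, so
\[
\Bigl(\sum_ja_j^4\Bigr)^{1/4}\le C\sum_n2^{\theta n/2}\|u_n\|_4\le CS .
\]
The norm of a second difference in the indices $i,k$ is at most twice the
norm of either first difference. Moreover,
$\max(d_{ij},d_{kj})\ge\frac12d_{ij}+\frac14d_{ik}$. So \eqref{piece} shows
that Lemma~\ref{stein} applies with
\[
b_i=C\sum_ja_je^{-\beta d_{ij}/2},\qquad b_{ik}=e^{-\beta d_{ik}/4}\,b_i .
\]
By \eqref{sum} and Schur's test, used twice,
\[
\sum_k\Bigl(\sum_ie^{-\beta d_{ik}/4}b_i^2\Bigr)^2
\le C\sum_ib_i^4\le C\sum_ja_j^4\le CS^4 .
\]
This proves Rate Theorem. \qed

\subsection{The last step}

It remains to prove Corollary~B.

(a) By \eqref{holder}, the monotonicity of \eqref{spec}, and \eqref{V},
\[
\|D_{sL}h\|_{L^4(m^*)}^2\le\|D_{sL}h\|_\infty\|D_Lh\|_{L^2(m^*)}
\le C(sL)^{-\alpha/2}L^{-1/2}\sigma_L(h).
\]
Apply Rate Theorem with $\theta=\alpha/4$. For $\alpha=2$, use
$\sigma_L(h)\ge cL^{-1/2}$.

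(b) Let $h=\one_E$. Mollification at scale $\eta$ gives $g$ with
$\|h-g\|_{L^1(m^*)}\le C\eta$ and $\|\Delta^*g\|_{L^1(m^*)}\le C/\eta$. By
\eqref{Kf}, $\|D_Lh\|_{L^1(m^*)}\le CL^{-1/2}$. Since $|D_Lh|\le1$, we get
\[
\sigma_L(h)^2\le C\sqrt L,\qquad
\|D_{sL}h\|_{L^4(m^*)}^2\le C(sL)^{-1/4}.
\]
The lower bound in (b) now follows from \eqref{lattice}. Rate Theorem with
$\theta=1/8$ gives $\Kol(Z_L(h))\le CL^{1/4}/\sigma_L(h)^2$. So we only need
to show that $\sigma_L(h)^2\ge c\sqrt L$.

Let $\phi=h-D_Lh$, so that $0\le\phi\le1$. In the original invariant metric,
\[
\int|\nabla\phi|^2\,dm^*=L\int\phi\,D_Lh\,dm^*\le C\sqrt L .
\]
As $L\to\infty$, we have $\phi\to\one_E$ in $L^2(m^*)$. So the areas of the
sets $\{\phi>t\}$ tend to $m^*(E)$, uniformly for $1/4<t<3/4$. By the
isoperimetric inequality, their perimeters are bounded below. The coarea
formula gives $\int_U|\nabla\phi|\,dm^*\ge c$, where $U=\{1/4<\phi<3/4\}$.
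By the Cauchy--Schwarz inequality, $m^*(U)\ge cL^{-1/2}$. Since
$|D_Lh|\ge1/4$ on $U$, \eqref{V} gives $\sigma_L(h)^2\ge c\sqrt L$. \qed

\begin{thebibliography}{99}\small

\bibitem{AGLS} M.~Ancona, L.~Gass, T.~Letendre and M.~Stecconi,
\emph{Zeros and critical points of Gaussian fields: cumulants asymptotics and
limit theorems}, arXiv:2501.10226.

\bibitem{AW} J.-M.~Aza\"{\i}s and M.~Wschebor, \emph{Level sets and extrema of
random processes and fields}, Wiley, 2009.

\bibitem{Ch} S.~Chatterjee, \emph{A new method of normal approximation},
Ann. Probab. \textbf{36} (2008).

\bibitem{CGS} L.~H.~Y.~Chen, L.~Goldstein and Q.-M.~Shao, \emph{Normal
approximation by Stein's method}, Springer, 2011.

\bibitem{Gr} A.~Grigor'yan, \emph{Heat kernel and analysis on manifolds},
Amer. Math. Soc., 2009.

\bibitem{Guo} B.~Guo, \emph{Central limit theorems for common zeros via
Bergman kernels}, arXiv:2603.04588.

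\bibitem{He} S.~Helgason, \emph{Groups and geometric analysis},
Academic Press, 1984.

\bibitem{KY} M.~Krishnapur and D.~Yogeshwaran, \emph{Stationary random
measures: covariance asymptotics, variance bounds and central limit
theorems}, arXiv:2411.08848.

\bibitem{LP} R.~Lachi\`eze-Rey and G.~Peccati, \emph{New Berry--Esseen bounds
for functionals of binomial point processes}, Ann. Appl. Probab.
\textbf{27} (2017).

\bibitem{NS11} F.~Nazarov and M.~Sodin, \emph{Fluctuations in random complex
zeroes: asymptotic normality revisited}, Int. Math. Res. Not. (2011);
arXiv:1003.4251.

\bibitem{NS12} F.~Nazarov and M.~Sodin, \emph{Correlation functions for random
complex zeroes: strong clustering and local universality}, Comm. Math. Phys.
\textbf{310} (2012); arXiv:1005.4113.

\bibitem{ShZ} Q.-M.~Shao and Z.-S.~Zhang, \emph{Berry--Esseen bounds of normal
and nonnormal approximation for unbounded exchangeable pairs}, Ann. Probab.
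\textbf{47} (2019); arXiv:1710.01554.

\bibitem{SZ} B.~Shiffman and S.~Zelditch, \emph{Number variance of random
zeros on complex manifolds, II: smooth statistics}, Pure Appl. Math. Q.
\textbf{6} (2010).

\bibitem{ST} M.~Sodin and B.~Tsirelson, \emph{Random complex zeroes, I.
Asymptotic normality}, Israel J. Math. \textbf{144} (2004), 125--149.

\bibitem{So} A.~Soshnikov, \emph{Gaussian fluctuation for the number of
particles in Airy, Bessel, sine, and other determinantal random point
fields}, J. Stat. Phys. \textbf{100} (2000), 491--522.

\bibitem{Ts} B.~Tsirelson, \emph{Moderate deviations for random fields and
random complex zeroes}, arXiv:0801.1050.

\bibitem{WLL} Y.~Wang, D.~Lu and S.-H.~Liu, \emph{Berry--Esseen bounds for the
number of real zeros of Gaussian Weyl polynomials}, arXiv:2609.12734.

\bibitem{ZG} X.~Zhu and F.~Guo, \emph{Higher-order sum rules for zeros of the
planar Gaussian entire function}, arXiv:2610.23697.

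\end{thebibliography}

\end{document}
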